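# Complete Localization in Graphene with Long-Range Impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study graphene with randomly placed Gaussian impurities of strength $W$, concentration $n$ and range $\xi$, a model reported to have a delocalized phase of Kosterlitz-Thouless type. We prove that all states, at all energies, are exponentially localized once $W\sqrt n\ge C\xi^{-1/4}$ in lattice units, where $C$ depends only on a lower bound for $n\xi^2$. At every concentration, the disorder needed to localize the whole spectrum therefore vanishes as the range grows. Wannier-Stark gaps, which Klein tunneling opens at weak fields, cut every long equipotential line.

---

Low-energy electrons in graphene are massless Dirac fermions, and Klein tunneling carries them through electrostatic barriers [1]. A single Dirac valley is not localized by potential disorder [2]. Since a smooth potential hardly couples the two valleys, long-range impurities are usually regarded as poor localizers.

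Zhang *et al.* [3] found numerically that strong Gaussian impurities nevertheless localize the states near the Dirac point. They reported a Kosterlitz-Thouless (K-T) transition at $W_c\approx2t$, below which the conductance is independent of size. Later simulations [4] also found thresholds, whereas scaling theory predicts localization at some possibly enormous length [5]. Multiscale analysis [6], including its versions for long-range impurities [7], localizes the whole spectrum only at large coupling. A recent preprint [8] claims pure point spectrum at every disorder for independent uniform site energies on the square lattice. It does not treat dilute or correlated potentials and does not assert exponential decay. Can *weak* long-range impurities localize graphene?

In this letter we prove that they can. For any $W>0$ and $n>0$, the entire spectrum of the model of Ref. [3] is localized once the range is long enough, with a power-law bound on the required range. This includes a regime where the potential difference between neighboring atoms is arbitrarily small compared with the hopping.

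We set the hopping $t$ and the carbon-carbon distance to 1. The Hamiltonian is

$$H=h+V,\qquad V(x)=\sum_m U_m\,u(x-r_m),\qquad u(x)=e^{-|x|^2/2\xi^2},\tag{1}$$

where $h$ is nearest-neighbor hopping on the honeycomb lattice. Each site is an impurity center $r_m$ independently with probability $n$. The $U_m$ are independent and uniform on $(-W/2,W/2)$. (Ref. [3] fixes the number of impurities in a finite sample and writes the width as $2\xi$.)

For a sample of length and circumference $L$, periodic transversally and attached to ideal leads, the conductance is $g_L=2\,\mathrm{Tr}\,\mathsf t\mathsf t^\dagger$, with $\mathsf t$ the transmission matrix. We consider any Fermi energy at which the lead self-energies are finite.

**Theorem.** *For every $\rho>0$ there is $C(\rho)$ such that, if*

$$\xi\ge1,\qquad n\xi^2\ge\rho,\qquad s:=W\sqrt n\ge C(\rho)\,\xi^{-1/4},\tag{2}$$

*then the following hold.*

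*(i) Almost surely $H$ has pure point spectrum, and every eigenfunction obeys $|\psi(x)|\le C_\psi e^{-|x|/10\xi}$.*

*(ii) At each Fermi energy, $\langle\ln g_L\rangle\le-L/20\xi$ for all large $L$.*

Taking $\rho=1$ gives $W_c\le Cn^{-1/2}\xi^{-1/4}$ for $\xi\ge n^{-1/2}$, with an absolute constant. Taking $\rho=n\xi^2$ gives a finite threshold for every $n$ and $\xi\ge1$. Below, $B(x,r)$ is a disc, and the constants $c,C$ depend at most on $\rho$.

To see the mechanism, consider first a uniform slope. Let $\mathbf Q$ be a primitive reciprocal vector and $\mathbf P$ a primitive lattice vector perpendicular to it. Put $\mathbf e=\mathbf Q/|\mathbf Q|$ and $d=2\pi/|\mathbf Q|$. The spectrum of

$$H_F=h+F\,\mathbf e\cdot x$$

is periodic with period $Fd$. We put the origin at the midpoint of a bond. These Wannier-Stark bands, and the role of tunneling at the Dirac points $\pm\mathbf K$, were studied in Ref. [9]. We need rigorous bounds on their gaps.

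**Lemma 1.** *(a) For each $F_1>0$, the spectrum has a gap of width at least $c(F_1)F$ whenever $\mathbf e$ is parallel to a bond and $F\ge F_1$.*

*(b) There are absolute constants $\varkappa,A_0,F_0,c>0$ such that the spectrum has a gap of width at least $cFd$ whenever*

$$F\le F_0,\qquad \mathbf K\cdot\mathbf P\notin2\pi\mathbb Z,\qquad \bigl|\varkappa/(F|\mathbf Q|^2)-A_0\bigr|\le1 .$$

*Proof.* (a) A Fourier transform along the zigzag chains gives a tridiagonal matrix. Its diagonal entries are $F(3j/2\pm1/2)$, and its hoppings alternate between $1$ and a number $t'\in[0,2]$. After subtracting $E_*=0$ or $3F/4$, label the sites so that the diagonal is odd about the link $(0,1)$.

Let $t'>0$. If $\psi$ were a real zero mode, then $(-1)^j\psi_{1-j}$ would be another. Two square-summable solutions have zero Wronskian, but here the Wronskian is a nonzero multiple of $\psi_0^2+\psi_1^2$. Hence neither $E_*$ is an eigenvalue.

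For $t'=0$ the spectrum is $\pm\sqrt{1+F^2/4}+\frac32F\mathbb Z$, which cannot contain both values of $E_*$. So for each $F$, one of them is avoided for all $t'$. Continuity of the eigenvalues and compactness give the claim for $F_1\le F\le12$. For $F\ge12$, the diagonal has modulus at least $F/2$ and the hopping has norm at most $F/4$.

(b) The Bloch matrix $h(k)$ has off-diagonal element $\omega e^{i\chi}=\sum_je^{ik\cdot\delta_j}$, where $\delta_j$ are the bond vectors. Position acts as $i\nabla_k$. Thus $H_F$ decomposes over the closed lines $k_0+\tau\mathbf e$, $0\le\tau\le|\mathbf Q|$, labeled by $z=k_0\cdot\mathbf P/2\pi$ modulo 1. Define

$$\partial_\tau\mathcal U=\frac iF\,h\,\mathcal U,\quad \mathcal U(0)=1,\qquad M(z)=e^{-i\mathbf Q\cdot\delta_1\sigma_z/2}\,\mathcal U(|\mathbf Q|)\in SU(2).$$

The prefactor accounts for the twisted periodicity of the Bloch amplitudes. An energy $E$ is an eigenvalue on the line $z$ exactly when $e^{2\pi iE/Fd}$ is an eigenvalue of $M(z)$. It suffices to show that $M(z)$ stays a fixed distance from one of $\pm1$, the same one for all $z$.

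Modulo $\mathbf Q$, there is one Dirac point on each line $z_j\in\mathbb Z\pm\frac13$. Let $b=2\pi/|\mathbf P|=\mathcal A/|\mathbf Q|$, where $\mathcal A$ is the area of the Brillouin zone. With the Dirac velocity $v=3/2$ and $\varkappa=\pi v\mathcal A^2/2$, set

$$A=\pi vb^2/2F=\varkappa/(F|\mathbf Q|^2).$$

Let $D(\tau)$ be the distance to the nearest Dirac point, and start each loop where $D\ge c$. In the band basis $(e^{i\chi/2},\pm e^{-i\chi/2})/\sqrt2$, the generator is $i(\omega/F)\sigma_z-i(\chi'/2)\sigma_x$. A rotation through an angle $O(F|\chi'|/\omega)$ diagonalizes it. This shifts its eigenvalues by $O(F\chi'^2/\omega)$ and adds a term bounded by the derivative of the angle. We have $\omega\ge cD$, $|\chi'|\le C/D$ and $|\chi''|\le C/D^2$. So on any interval the propagator differs from $\exp(i\sigma_z\int\omega\,d\tau/F)$ by at most

$$CF\Bigl(\max_{\rm ends}D^{-2}+\int D^{-3}d\tau\Bigr).\tag{3}$$

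We take $A_0$ large and treat two ranges of $z$.

*Away from the midpoints.* Suppose $z$ is at least $A^{-3/4}$ from $\frac12\mathbb Z$. Let $\mu(\mathcal U)$ be the modulus of the interband matrix element. It satisfies $|\mu(\mathcal U_2\mathcal U_1)-\mu(\mathcal U_1)|\le\mu(\mathcal U_2)$, and likewise with the roles exchanged.

For each $|z-z_j|\le J$, cut out the interval of half-length $Jb$ around the closest approach to that Dirac point. Linearizing $h$ there costs $O(J^3b)$. The linear problem on the whole line has the Landau-Zener amplitude $e^{-A(z-z_j)^2}$, which is the Klein amplitude of a smooth junction [10]. By (3), restricting it to our interval costs $O(J^{-2})$, and all remaining intervals together contribute $O(1/J)$. If $z_*$ is the nearest $z_j$, then

$$\mu(M)\ge e^{-A(z-z_*)^2}-\sum_{z_j\ne z_*}e^{-A(z-z_j)^2}-O(J^{-1}+J^4b).$$

The sum is at most $Ce^{-2A^{1/4}/3}$ times the first term, which is at least $e^{-A/9}$. Given a large $A_0$, choose $J$ large and then $F_0$ small, so that $b$ is small. We obtain $\|M\mp1\|\ge\mu(M)\ge c$ for both signs.

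*Near the midpoints.* In the two windows around $z=0$ and $z=\frac12$, estimate (3) applies to the whole loop and gives

$$\mathrm{Tr}\,M=\pm2\cos\Phi(z)+O(1/A),\qquad\Phi=F^{-1}\oint\omega\,d\tau .$$

The sign is constant in each window. The Fourier transform of $|q|$ in the plane is $-2\pi/|x|^3$. The two cones therefore give $\omega$ the Fourier coefficients

$$-(4\pi v/\mathcal A)\cos(\mathbf K\cdot x)\,|x|^{-3}+O(|x|^{-4}).$$

Only $x\in\mathbb Z\mathbf P$ survive the loop integral, so

$$\Phi(z)=\text{const}-\frac{2A}{\pi^3}\Psi(z)+O(Ab),\qquad\Psi(z)=\sum_{j\ge1}\frac{\cos(2\pi j/3)\cos(2\pi jz)}{j^3}.$$

The function $\Psi$ is smooth and even about $0$ and $\frac12$. Hence $\Phi$ varies by $O(A^{-1/2}+Ab)$ in each window. Summing the odd terms gives $0.8<\Psi(\frac12)-\Psi(0)<1.2$.

We can therefore choose the large number $A_0$ so that $\Phi(\frac12)-\Phi(0)$ lies within $0.1$ of $\pi/2$ modulo $\pi$ for all $|A-A_0|\le1$. In one window $|\cos\Phi|\le0.8$, so $M$ avoids both $\pm1$. In the other, $\mathrm{Tr}\,M$ is nearly constant, so $M$ avoids at least one of them. ∎

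Why should a random potential present these special slopes where they are needed? An electron of energy $E$ is confined near the equipotential $\Gamma=\{V=E\}$. We show that $\Gamma$ must keep turning, so that its normal sweeps through the directions of Lemma 1.

Put $N=n\xi^2$, $\lambda=E/s\xi$ and

$$f(y)=\frac{V(\xi y)}{s\xi}=N^{-1/2}\sum_m\frac{U_m}{W}e^{-|y-r_m/\xi|^2/2}.$$

Fix a length $R$. Call $y$ *$\theta$-bad* if $B(y,R)$ contains one of the following:

- (A) a point where $|\nabla f|+\|D^2f\|\ge1/\theta$;
- (B) a point where $|f-\lambda|\le\theta$ and $|\nabla f|\le\theta$;
- (C) a graph lying in $\{|f-\lambda|\le\theta\}$, with slope at most 1 in modulus, over an interval of length $R/4$ parallel to a bond.

**Lemma 2.** *There are $R,\theta>0$, depending only on $\rho$, with the following property. For $D_k=10^kR$, the $\theta$-bad points contain a path from $B(y,D_k)$ to $\partial B(y,2D_k)$ with probability at most $e^{-2^k}$.*

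The use of straight runs below goes back to Aizenman and Burchard [11]. Truncation with a small change of level is standard in level-set percolation [12].

*Proof.* Let $f^r$ be obtained by cutting off each Gaussian smoothly and radially between $r/2$ and $r$. Its restrictions to sets more than $2r$ apart are independent. Orthogonality of the terms and the Sobolev inequality give, on any unit disc,

$$\langle\|f\|_{C^2}^2\rangle\le C,\qquad\langle\|f-f^r\|_{C^2}^2\rangle\le Ce^{-r^2/5}.\tag{4}$$

We first show that (A), (B) and (C) are unlikely anywhere in $B(y,3R)$ when $R$ is large and $\theta$ is a suitable negative power of $R$. For (A) this follows from (4).

*Degenerate points.* Let $r_1=C\sqrt{\ln R}$. By a Chernoff bound, except with probability $R^{-1}$, every disc of radius $r_1$ centered in $B(y,11R)$ contains at least $N$ rescaled impurity centers. Condition on such positions.

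Around a given point, take three such discs at distance $10r_1$, spaced by $120^\circ$. An affine function with unit coefficient vector has modulus at least 1 throughout one of them. Hence $(f,\nabla f)$ at that point has covariance matrix at least $R^{-C}$. Its law is log-concave, and a log-concave density on $\mathbb R^3$ with covariance $\Sigma$ is bounded by $C(\det\Sigma)^{-1/2}$ [13]. The density is thus at most $R^C$.

By (4), $\|f\|_{C^2(B(y,11R))}\le R^2$ except with probability $CR^{-2}$. Use a grid of spacing $\theta_0$. A point with $|f-\lambda|,|\nabla f|\le\theta_0$ then forces a grid point where both quantities are $O(R^2\theta_0)$. This has probability at most $R^C\theta_0^{-2}\theta_0^3$.

Take $\theta_0$ to be a large negative power of $R$, and set $\theta=\theta_0/3$ and $r=\sqrt R$. Let $\mathcal E$ be the event that $B(y,10R)$ has no such point and that $|f-f^r|\le\theta$ there. Then $\Pr(\mathcal E^c)\le C/R$, which settles (B).

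*Straight runs.* Let $Z=\{|f^r-\lambda|\le2\theta\}$. Consider a rectangle of width $w\ge100$ and length $10w$, centered at a rescaled hexagon center, together with its rotation by $60^\circ$.

On $\mathcal E$, the set $Z$ cannot cross both lengthwise. Indeed, gradient flow would move the two crossings into $\{f=\lambda\}$, displacing them by at most 1. This would give two arcs of a one-dimensional manifold that meet, while neither contains an endpoint of the other, which is impossible. By rotation symmetry, each crossing has probability at most $(1+\Pr(\mathcal E^c))/2\le2/3$.

Fix a bond axis and a small $\delta$. Call a cell of a square grid of spacing $l$ *straight* if $Z$ contains a graph of slope at most 1 that starts on its left side, spans its column, and stays within $\delta l$ of its chord. Up to an error $\delta l$, there are $C\delta^{-2}$ possible chords. Each forces lengthwise crossings of $c/\delta$ rectangles with $w=6\delta l$, separated by $10w$. If $\delta l\ge100r$, these crossings are independent, so

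$$\Pr(\text{straight})\le\eta_\delta:=C\delta^{-2}(2/3)^{c/\delta}.$$

Cells in nonadjacent columns are also independent.

On $\mathcal E$, a graph as in (C) lies in $Z$ and covers an interval of the grid $(R/8)\mathbb Z$. Subdivide this interval repeatedly into $q=\lceil2/\delta\rceil$ parts. The slopes of the successive linear interpolants form a martingale bounded by 1. On an interval of length $l$ where the graph leaves its chord by more than $\delta l$, the next increment has mean square at least $\delta^2/4$. So at some level $1\le j\le8\delta^{-2}+1$, at least half of the $q^j$ cells that the graph enters from the left are straight.

There are at most $Cq^j3^{q^j}$ possible sequences of cells. At least a quarter of the cells are straight and lie in columns of equal parity. Therefore

$$\Pr(\mathrm C)\le\Pr(\mathcal E^c)+\sum_{j\ge1}Cq^j\bigl(6\eta_\delta^{1/4}\bigr)^{q^j}.$$

This is as small as we wish if we first choose $\delta$ small and then $R$ large. The latter choice also ensures $\delta l\ge100r$ at every level used.

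*Larger scales.* Changing the field by $\epsilon$ in $C^2$ turns $\theta$-bad points into $(\theta+\epsilon)$-bad points. Let $p_k$ be the supremum over $y$ of the crossing probability at scale $D_k$, with tolerance

$$\theta-2\sum_{j<k}e^{-D_j^2/20}\ge\theta/2 .$$

A crossing at scale $D_{k+1}$ contains two crossings at scale $D_k$. Their centers are at least $10D_k$ apart and belong to a set of bounded size. Replacing $f$ by $f^{D_k}$ makes them independent. By (4),

$$p_{k+1}\le C(p_k+\epsilon_k)^2+\epsilon_k,\qquad\epsilon_k=CD_k^2e^{-D_k^2/10}.$$

Since $p_0$ is arbitrarily small for large $R$, induction gives $p_k\le e^{-2^k}$. Finally, rename $\theta/2$ as $\theta$. ∎

We now combine the gaps with the geometry. For a small constant $\varepsilon$, set

$$\gamma=\min(1,\sqrt s),\qquad\ell_0=\sqrt{\gamma\xi},\qquad\ell=\varepsilon\ell_0,\qquad\Delta=\varepsilon\gamma^3 .$$

If $s\ge\xi^{-1/4}$, then

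$$\Delta\ell\ge\varepsilon^2\xi^{1/16}.\tag{5}$$

Call a site $x$ *blocked* if $\|(H-E)\psi\|\ge\Delta\|\psi\|$ for every $\psi$ supported in $B(x,\ell)$.

**Lemma 3.** *There are $\varepsilon,\xi_0$, depending only on $\rho$, such that the following holds for $\xi\ge\xi_0$ and $s\ge\xi^{-1/4}$. If $y$ is not $\theta$-bad, no path of unblocked sites leads from $B(\xi y,1)$ out of $B(\xi y,R\xi/2)$.*

*Proof.* Suppose there is such a path, and stop it at its first exit. In $B(\xi y,R\xi)$ we have $|\nabla V|\le s/\theta$ and $\|D^2V\|\le s/\theta\xi$. Moreover, $|\nabla V|\ge\theta s$ wherever $|V-E|\le\theta s\xi$. Thus $\Gamma$ is smooth there, with curvature at most $1/\theta^2\xi$.

Since $\|h\|=3$, every unblocked site is within $\ell$ of a point with $|V-E|<4$. It is therefore within $\ell+4/\theta s\le2\ell$ of $\Gamma$. On the scale $\ell\ll\xi$, the set $\Gamma$ is locally a single, nearly straight arc. Joining the nearest points for consecutive sites, we find an arc of $\Gamma$ whose ends are at least $0.49R\xi$ apart. Each of its points is within $10\ell$ of an unblocked site. We will contradict this.

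*Finding a gapped slope.* Take a subarc of length $0.36R\xi$, starting $0.01R\xi$ from one end. Its normal must sweep through the whole interval $\pm\pi/12$ around some bond direction. Otherwise the normal would stay within $\pi/4$ of a bisector of two bond directions, and the subarc would contain a graph as in (C).

Divide the subarc into a bounded number of pieces, on each of which $|\nabla V|$ varies by a fraction at most $1/4A_0$. On one piece, the normal sweeps an interval $I$ of length at least some $\eta(\rho)>0$.

Choose a reciprocal basis $\mathbf Q_1,\mathbf Q_2$, bounded in terms of $\eta$, with $\mathbf Q_1$ pointing into the middle fifth of $I$. The vectors $\mathbf Q=j\mathbf Q_1+\mathbf Q_2$ are primitive, and for large $j$ they point into the middle third. The quantity $\mathbf K\cdot\mathbf P\in(2\pi/3)\mathbb Z$ is linear in $\mathbf Q$ and cannot vanish modulo $2\pi$ on both basis vectors. So $\mathbf K\cdot\mathbf P\notin2\pi\mathbb Z$ for at least two residues of $j$ modulo 3.

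We can thus prescribe a large $|\mathbf Q|$ up to a bounded error. If $s\le s_0(\rho)$, some such $\mathbf Q$ satisfies Lemma 1(b) for every value $F=|\nabla V|$ on the piece. If $s>s_0$, we use instead the swept bond direction and Lemma 1(a), with $F_1=\theta s_0$.

In both cases $d\le C\gamma$, the gap of $H_F$ is at least $cF\gamma$, and the normal sweeps a fixed neighborhood of $\mathbf e$.

*Placing $E$ in the gap.* Let $\phi=C_1\ell_0/\xi$, with $C_1$ a large constant. Choose $x_0$ where the normal makes the angle $\phi$ with $\mathbf e$, and put $F=|\nabla V(x_0)|$.

Over the next arclength $\ell_0$, this angle stays in $[\phi/2,2\phi]$. Hence $\mathbf e\cdot x$ changes by at least $\phi\ell_0/4=C_1\gamma/4\ge d$. By periodicity of the spectrum, there is a point $x_1$ on this stretch for which $F\mathbf e\cdot x_1$ is the center of a gap.

On $B(x_1,11\ell)$, Taylor's theorem gives

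$$|V(x)-E-F\mathbf e\cdot(x-x_1)|\le CF\ell\ell_0/\xi=C\varepsilon F\gamma .$$

For small $\varepsilon$, every $\psi$ supported there satisfies

$$\|(H-E)\psi\|\ge cF\gamma\|\psi\|\ge\Delta\|\psi\|,$$

because $F\ge\theta\gamma^2$. All sites within $10\ell$ of $x_1$ are blocked, which is the desired contradiction. ∎

It remains to exclude resonant tunneling through these barriers. Write $G_\Lambda=(H_\Lambda-E)^{-1}$ for the Green's function of a finite set $\Lambda$. Impurity-free regions are controlled by the Gaussian tails; for related uses of distant impurities, see Ref. [14].

**Lemma 4.** *There is $\nu(\rho)$ such that, for $\Lambda\subset B(x,L)$ and $L\ge\max(\xi,C)$,*

$$\Pr\bigl(\|G_\Lambda\|>L^\nu/W\bigr)\le L^{-21}.\tag{6}$$

*For large $L$ the same holds for the cylindrical sample, with the lead self-energies included.*

*Proof.* Except with probability $L^{-22}$, each site of $\Lambda$ has an impurity within distance $C\xi\sqrt{\ln L}$. Then $u_\Lambda=\sum_mu(\cdot-r_m)\ge L^{-C}$ on $\Lambda$, where we sum over the impurities in $B(x,L^2)$.

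Condition on the positions, on all other amplitudes, and on the differences of these amplitudes. Their common shift $\tau$ is uniform on an interval. This interval has length at least $WL^{-30}$, except with probability $CL^{-26}$.

We have $G_\Lambda=u_\Lambda^{-1/2}(T+\tau)^{-1}u_\Lambda^{-1/2}$ with $\operatorname{Im}T\le0$. In any unit vector, the expectation of $(T+\tau)^{-1}$ is the Stieltjes transform of a probability measure. Its modulus exceeds $a$ only on a set of $\tau$ of length at most $C/a$ [15]. By polarization, $\|G_\Lambda\|>a$ only on a set of length at most $C|\Lambda|^3L^C/a$. This proves (6). ∎

Let $\Lambda$ now be the set of sites in $B(x,L)$, and let $\partial\Lambda$ consist of those with a neighbor outside. Call $x$ *$(L,m)$-regular* if $G_\Lambda$ exists and

$$3\sum_{y\in\partial\Lambda}|G_\Lambda(x,y)|\le e^{-mL}$$

for **every** choice of the impurities outside $B(x,2L)$. This event depends only on the impurities inside $B(x,2L)$. At a regular site, any solution of $H\psi=E\psi$ in $\Lambda$ obeys

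$$|\psi(x)|\le e^{-mL}\max_{B(x,L+1)}|\psi|.\tag{7}$$

**Lemma 5.** *Assume (2), with $C(\rho)$ large, and let $L_0=\max(\xi,\xi_0)^{21/20}$, with $\xi_0$ large. For every $E$ and every $L\ge L_0^{6/5}$, a site is $(L,1/2\xi)$-regular with probability at least $1-L^{-20}$.*

*Proof.* We use a fixed-energy multiscale argument in the spirit of Ref. [6]. Changing the impurities outside $B(x,2L)$ changes $V$ on $\Lambda$ by at most $CW\xi^2e^{-L^2/4\xi^2}$. For $L\ge L_0$, the bound $\|G_\Lambda\|\le L^\nu/W$ therefore implies, after any such change,

$$\|G'_\Lambda\|\le2L^\nu/W\le L^{\nu+1},\qquad\|G'_\Lambda-G_\Lambda\|\le L^Ce^{-L^2/4\xi^2}.\tag{8}$$

Let $\psi=G_\Lambda(\cdot,y)$, and let $X\subset\Lambda$ not contain $y$. Then $(H_\Lambda-E)1_X\psi=[h,1_X]\psi$, so

$$\max_X|\psi|\le CL\|G_\Lambda\|\max_{X^*}|\psi|,\tag{9}$$

where $X^*$ consists of the endpoints of the bonds leaving $X$.

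*Initial scale.* We claim $(L_0,1/\xi)$-regularity with probability at least $1-L_0^{-20}$. For $\xi<\xi_0$, this follows from (6) and (8) by taking $C(\rho)$, and hence $W$, large.

For $\xi\ge\xi_0$, let $X$ consist of $x$ and all sites reachable from it through unblocked sites. By Lemma 3, a long unblocked path rescales to a path of bad points. Apply Lemma 2 with $L_0/50\le D_k\xi\le L_0/5$. It gives $X\subset B(x,L_0/2)$, except with probability $\exp(-c\,\xi^{0.015})$. Every point of $X^*$ is within distance 1 of a blocked site.

At a blocked site $x'$, use the Combes-Thomas weight [16]

$$\varphi=\bigl(e^{\Delta(\ell-|\cdot-x'|)/10}-1\bigr)_+ .$$

For $y\in\partial\Lambda$ we obtain

$$\Delta\|\varphi\psi\|\le\|[h,\varphi]\psi\|\le\tfrac\Delta2(\|\varphi\psi\|+\|\psi\|),$$

and hence $\|\varphi\psi\|\le\|\psi\|$. Equations (5), (6) and (9) now give

$$|G_\Lambda(x,y)|\le L_0^Ce^{-c\xi^{1/16}}.$$

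By (8), exterior changes add at most $L_0^Ce^{-\xi^{1/10}/4}$. Since $L_0/\xi=\xi^{1/20}$, the claim follows.

*Induction.* Suppose $(l,m)$-regularity fails with probability at most $l^{-20}$, and let $l^{6/5}\le L\le l^{3/2}$. Sites more than $4l$ apart are independently regular. Except with probability

$$CL^4l^{-40}+L^{-21}\le L^{-20},$$

the bounds (8) hold and all irregular sites of $\Lambda$ lie within $4l$ of one another.

Fix any exterior configuration and any $y\in\partial\Lambda$, and put $\mathcal M(r)=\max_{B(x,r)}|\psi|$. Suppose $r+l+4\le L$, and all sites with distance from $x$ in $[r-1,r+1]$ are regular. Then (9) and (7) give

$$\mathcal M(r)\le L^Ce^{-ml}\mathcal M(r+l+2).$$

Advance from $r=0$ in steps of $l+2$. At most five steps meet irregular sites, and at those we use monotonicity of $\mathcal M$. This proves $(L,m')$-regularity with

$$m'\ge m(1-Cl^{-1/5})-C(\ln l)/l .$$

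Every $L\ge L_0^{6/5}$ can be reached by such steps. The total loss is less than $1/2\xi$ when $\xi_0$ is large. ∎

*Proof of the Theorem.* (i) Let $\mathcal S$ be the set of energies at which all but finitely many sites $y$ are $(|y|/4,1/2\xi)$-regular. By Lemma 5, Borel-Cantelli and Fubini, $\mathcal S$ almost surely has full Lebesgue measure. It does not depend on the amplitude $U_1$ of the impurity nearest the origin.

Spectral averaging over a nonnegative perturbation [17] gives, for every Borel set $Y$,

$$\int dU_1\,\langle x|1_Y(H)|x\rangle\le|Y|/u(x-r_1).$$

Thus all spectral measures are almost surely carried by $\mathcal S$. For spectrally almost every energy there is a nonzero polynomially bounded solution [18]. For $E\in\mathcal S$, Eq. (7) bounds it by $C_\psi|y|^Ce^{-|y|/8\xi}$ at large $|y|$, so $E$ is an eigenvalue. The spectrum is therefore pure point. Every eigenvalue is an atom and so lies in $\mathcal S$, which gives the stated decay.

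(ii) Let $\psi_\alpha$ be the unit-flux scattering states incident from one lead, and let $G$ be the Green's function of the open sample. The optical theorem gives

$$\sum_\alpha|\psi_\alpha(x)|^2\le2\operatorname{Im}G(x,x)\le2\|G\|.$$

Except with probability $CL^{-19}$, the bound (6) holds and every site adjacent to the middle cross section is $(L/10,1/2\xi)$-regular. Lemma 5 applies on the cylinder because regularity allows arbitrary exterior impurities.

Evaluating the transmitted current on that cross section and using (7), we find $g_L\le L^Ce^{-L/10\xi}$. In all other configurations, $g_L\le CL$. Averaging the logarithm proves (ii). ∎

In conclusion, graphene with Gaussian impurities is an insulator at every energy throughout the region (2). This region contains arbitrarily weak impurities at every concentration, and it supports neither a mobility edge nor a K-T phase with size-independent conductance.

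On its boundary, the typical potential step between neighbors is only of order $\xi^{-1/4}$. The root-mean-square potential, of order $\xi^{3/4}$, still exceeds the bandwidth, as in the non-Dirac picture of Ref. [3]. We have not computed $C(\rho)$ or shown that the exponent $1/4$ is optimal. In particular, the theorem does not decide the parameters simulated in Ref. [3], where $\xi$ is about three bond lengths. It shows that any threshold found there must tend to zero as the impurities become longer ranged.

---

[1] M. I. Katsnelson, K. S. Novoselov and A. K. Geim, Nat. Phys. **2**, 620 (2006).

[2] J. H. Bardarson *et al.*, Phys. Rev. Lett. **99**, 106801 (2007); K. Nomura, M. Koshino and S. Ryu, *ibid.* **99**, 146806 (2007).

[3] Y.-Y. Zhang, J. Hu, B. A. Bernevig, X. R. Wang, X. C. Xie and W. M. Liu, Phys. Rev. Lett. **102**, 106401 (2009).

[4] S. Nag, A. Garg and T. V. Ramakrishnan, arXiv:1511.07646.

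[5] E. Abrahams *et al.*, Phys. Rev. Lett. **42**, 673 (1979); A. Altland, *ibid.* **97**, 236802 (2006).

[6] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, *ibid.* **124**, 285 (1989).

[7] W. Kirsch, P. Stollmann and G. Stolz, Commun. Math. Phys. **195**, 495 (1998); H. Krüger, arXiv:1006.5233; K. Leonhardt, N. Peyerimhoff, M. Tautenhahn and I. Veselić, arXiv:1309.0109.

[8] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint (2026), github.com/openai/math.

[9] A. R. Kolovsky and E. N. Bulgakov, arXiv:1210.7406; E. N. Bulgakov, D. N. Maksimov and A. R. Kolovsky, arXiv:1411.6403.

[10] C. Zener, Proc. R. Soc. A **137**, 696 (1932); V. V. Cheianov and V. I. Fal'ko, Phys. Rev. B **74**, 041403 (2006).

[11] M. Aizenman and A. Burchard, Duke Math. J. **99**, 419 (1999).

[12] S. Muirhead and H. Vanneuville, Ann. Inst. H. Poincaré Probab. Stat. **56**, 1358 (2020).

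[13] D. Hensley, Proc. Amer. Math. Soc. **79**, 619 (1980).

[14] V. Chulaevsky, arXiv:1604.08534.

[15] L. H. Loomis, Bull. Amer. Math. Soc. **52**, 1082 (1946).

[16] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[17] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986); J. M. Combes and P. D. Hislop, J. Funct. Anal. **124**, 149 (1994).

[18] W. Kirsch, *An Invitation to Random Schrödinger Operators*, arXiv:0709.3707, Sec. 7.
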